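# Degenerate parabolic operators in the half-space: arbitrary exponents, sharp weights and $H^\infty$-calculus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N\ge1$, $1<p<\infty$, $m\in\mathbb R$ and $L^p_m=L^p(\mathbb R^{N+1}_+;y^m\,dx\,dy)$. We study
$$
\mathcal L=y^{\alpha_1}\operatorname{Tr}(QD_x^2)+2y^{\frac{\alpha_1+\alpha_2}2}q\cdot\nabla_xD_y+y^{\alpha_2}D_{yy}+y^{\frac{\alpha_1+\alpha_2}2-1}d\cdot\nabla_x+cy^{\alpha_2-1}D_y-by^{\alpha_2-2}.
$$
Here $\alpha_1,\alpha_2,b,c$ are real constants and $\alpha_2\ne2$. The constant in front of $y^{\alpha_2}D_{yy}$ is normalized to $1$. The coefficients $Q,q,d$ are real, bounded, continuous functions of $y\in(0,\infty)$, and they need not have limits at $0$ or $\infty$. We assume that
$$A=\begin{pmatrix}Q&q\\q^T&1\end{pmatrix}=A^T\ge a_0I,\qquad a_0>0,$$
and that the roots $s_1\le s_2$ of $s^2-(c-1)s-b=0$ are real. We write $u(y)=u(\cdot,y)$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^N)$.

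### Previous results

The most general result for this class that I know of is due to Negro [N], building on Metafune, Negro and Spina [MNS1, MNS2]. It assumes constant coefficients and
$$\alpha_2<2,\qquad \alpha_2-\alpha_1<2. \tag{1}$$
It gives a bounded analytic semigroup with maximal regularity, and a weighted Sobolev domain, in two situations:

* Dirichlet conditions, if $s_1+\alpha_1^-<\frac{m+1}p<s_2+2-\alpha_2$.
* One particular oblique condition, if $b=0$, $\alpha_1^-<\frac{m+1}p<c+1-\alpha_2$, and $d=0$ whenever $c+\frac{\alpha_1-\alpha_2}2=0$.

Inversion in $y$ reverses both inequalities in (1) simultaneously. It does not reach $\alpha_1=\alpha_2>2$, which is left open in [N] and [MNS1]. For $\alpha_1<0$, [MNS1, §9.2] observes that generation can persist with a less regular domain, without giving a complete answer.

The one-dimensional theory is in [MNS3]. Gaussian bounds for $\alpha_1=\alpha_2=b=0$ are in [NS], and the weighted $H^\infty$-calculus of the Laplacian is in [LV, LLRV]. Rough coefficients are treated in [DPT] for $\alpha_1=\alpha_2\in(0,2)$ and $b=c=d=0$, and in [DR] for $\alpha_1=\alpha_2=2$. See also [W] for elliptic equations. We do not consider $\alpha_2=2$, or coefficients depending on $x$ or on time.

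### Boundary conditions

Our domains consist of those $u\in W^{2,p}_{loc}$ with $u,\mathcal Lu\in L^p_m$ that satisfy one of the following conditions.

**Dirichlet.** If $\alpha_2<2$, we require $\|u(y)\|_p=o(y^{-s_2})$ as $y\to0$. If $\alpha_2>2$, we require $\|u(y)\|_p=o(y^{-s_1})$ as $y\to\infty$. When $s_1=s_2$, the power is multiplied by $|\log y|$.

**Oblique.** Assume $b=0$, $c<1$ and $\alpha_1^-<c+1-\alpha_2$. Let $\ell$ be *any* $\mathbb R^N$-valued primitive of $y^{c-1+(\alpha_1-\alpha_2)/2}d(y)$. Put
$$Ju=y^cD_yu+\ell(y)\cdot\nabla_xu,\qquad \mathcal Z=\{g:\hat g\in C_c^\infty(\mathbb R^N)\}.$$
We require $\int Ju(x,y)g(x)\,dx\to0$ as $y\to0$, for every $g\in\mathcal Z$. (For $c\ge1$, the oblique realization of [N] is the Dirichlet one.)

To each realization we attach a root $s$ and an interval $\mathcal I$:

| realization | $s$ | $\mathcal I$ |
|---|---|---|
| Dirichlet, $\alpha_2<2$ | $s_1$ | $(s_1,\ s_2+2-\alpha_2)$ |
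| Dirichlet, $\alpha_2>2$ | $s_2$ | $(s_1+2-\alpha_2,\ s_2)$ |
| oblique | $0$ | $(0,\ c+1-\alpha_2)$ |

### New results

**Theorem 1.** *Consider any of these realizations.*

(a) *If $\frac{m+1}p\in\mathcal I$, then $-\mathcal L$ is injective and sectorial on $L^p_m$ and has a bounded $H^\infty$-calculus of angle less than $\pi/2$. The operator $\mathcal L$ generates a positive bounded analytic semigroup with maximal regularity on $(0,\infty)$.*

(b) *If $\frac{m+1}p\notin\mathcal I$, then no $\lambda>0$ belongs to the resolvent set. In particular, $\mathcal L$ does not generate a $C_0$-semigroup.*

Set
$$\beta=\frac{\alpha_1}{2-\alpha_2},\qquad \theta=\frac2{2-\alpha_2}\Big(\frac{m+1}p-s\Big). \tag{2}$$
Let $W_{\mathcal R}$ be the space of $u\in L^p_m$ such that
$$y^{\alpha_1}D_x^2u,\quad y^{\frac{\alpha_1+\alpha_2}2}\nabla_xD_yu,\quad y^{\alpha_2}D_{yy}u,\quad y^{\frac{\alpha_1+\alpha_2}2-1}\nabla_xu,\quad y^{\alpha_2-1}D_yu,\quad y^{\alpha_2-2}u$$
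all belong to $L^p_m$.

**Theorem 2.** *Let $Q,q,d$ be constant and $\frac{m+1}p\in\mathcal I$.*

(a) *$D(\mathcal L)=W_{\mathcal R}$ if and only if $\theta>2$. In that case the norms of the six terms above are at most $C\|\mathcal Lu\|_{L^p_m}$.*

(b) *The estimate $\|y^{\alpha_1}D_x^2u\|_{L^p_m}\le C\|\mathcal Lu\|_{L^p_m}$ holds on $D(\mathcal L)$ if*
$$\theta>-2\beta\ \text{ when }\beta>-1,\qquad \theta\ge2\ \text{ when }\beta=-1,\qquad \theta>2\ \text{ when }\beta<-1.$$
*In every other case, some $u\in D(\mathcal L)$ has $y^{\alpha_1}D_x^2u\notin L^p_m$.*

Under the hypotheses of [N], our operators coincide with those of [N]. Indeed, the latter have cores consisting of functions $y^{-s}v(x+\omega y^{1+(\alpha_1-\alpha_2)/2},y)$. Here $\omega$ is a fixed vector, and $v$ is smooth, compactly supported and independent of $y$ near $0$. These functions satisfy our boundary conditions, with $\ell$ the homogeneous primitive in the oblique case. Two generators, one extending the other, are equal.

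The improvements over [N] are as follows.

1. For Dirichlet conditions, (1) is replaced by $\alpha_2\neq2$. This settles the case $\alpha_1=\alpha_2>2$.
2. The loss $\alpha_1^-$ is removed from the range of weights, and the resulting range is sharp. Theorem 2(b) shows that, under (1), Negro's smaller range is exactly where his Sobolev description of the domain holds.
3. An $N$-parameter family of oblique conditions is covered, and the exceptional case is removed. One example is $\Delta+y^{-1}d\cdot\nabla_x$ with the condition $D_yu+(\ell_0+d\log y)\cdot\nabla_xu\to0$, for $-1<m<p-1$.
4. Maximal regularity is strengthened to a bounded $H^\infty$-calculus, and $Q,q,d$ may depend on $y$.

The proofs do not use the results of [N]. We dominate $\|u(y)\|_p$ by a one-dimensional Bessel resolvent, prove analyticity in one Hilbert space, and transfer the functional calculus between weights. The transfer follows Stein's splitting for singular integrals with power weights [St]. For Theorem 2 we use a frequency-localized maximum principle, an idea found in [WZ].

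## 2. Reduction to a model operator

We use the change of variables of [MNS1, N]. Let $k=1-\alpha_2/2$, let $s'=c-1-s$ be the other root, and write $u(x,y)=y^{-s}v(x,\rho)$ with $\rho=y^k$. Then $yD_y$ becomes $k\rho D_\rho-s$, and
$$y^2D_{yy}+cyD_y-b=(yD_y+s)(yD_y+s').$$
Rename $\rho$ as $y$, and rename
$$Q/k^2,\quad q/k,\quad (d-2sq)/k^2,\quad 1+(s'-s)/k,\quad \ell/k$$
as $Q,q,d,c,\ell$. Then $\mathcal L$ becomes $k^2L$, where
$$L=B+2y^\beta q\cdot\nabla_xD_y+y^{2\beta}\operatorname{Tr}(QD_x^2)+y^{\beta-1}d\cdot\nabla_x,\qquad B=D_{yy}+\frac cyD_y.$$
The space $L^p_m$ becomes $X_{p,\theta}$, with norm
$$\|u\|_{p,\theta}=\Big(\int_0^\infty\|y^\theta u(y)\|_p^p\,\frac{dy}y\Big)^{1/p}.$$
We use the same notation for the norm of scalar functions of $y$. The numbers $\beta,\theta$ are those in (2), and $\frac{m+1}p\in\mathcal I$ becomes
$$0<\theta<c+1. \tag{3}$$
There are now two cases.

* **(D)** $c\ge1$ and $\beta\in\mathbb R$. The boundary condition is $\|u(y)\|_p=o(h(y))$ as $y\to0$, where $h=y^{1-c}$ if $c>1$ and $h=|\log y|$ if $c=1$.
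* **(O)** $|c|<1$ and $c+1+2\beta>0$. The boundary condition is $Ju(y)\to0$ when tested against $\mathcal Z$, where $J=y^cD_y+\ell\cdot\nabla_x$ and $\ell'=y^{c+\beta-1}d$.

Denote the domain by $\mathcal D_{p,\theta}$ and put $\nabla_\beta=(y^\beta\nabla_x,D_y)$. Both theorems are invariant under this reduction.

The interior estimate [GT, Theorem 9.11], summed over translates in $x$, gives for intervals $I\Subset I'\Subset(0,\infty)$
$$\|u\|_{W^{2,p}(\mathbb R^N\times I)}\le C\big\||Lu|+|u|\big\|_{L^p(\mathbb R^N\times I')}. \tag{4}$$
In particular, if $u,Lu\in X_{p,\theta}$, then $u(y)$ and its first derivatives are continuous $L^p$-valued functions.

Let $E_r$ be the closed subspace of $L^p(\mathbb R^N)$ of functions with Fourier support in $\{|\xi|\le r\}$. It embeds in $C_0(\mathbb R^N)$, and $x$-derivatives are bounded operators on it. For $E_r$-valued functions, $(\lambda-L)u=f$ is therefore an ordinary differential equation in $E_r$.

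## 3. Three lemmas

Let $c>-1$, $\nu=(c-1)/2$ and $\eta>0$. Put
$$\phi(y)=y^{-\nu}I_\nu(\sqrt\eta\,y),\qquad \psi(y)=y^{-\nu}K_\nu(\sqrt\eta\,y).$$
We use the following standard properties of modified Bessel functions.

* Both functions are positive solutions of $Bv=\eta v$, and $y^c(\phi'\psi-\phi\psi')=1$.
* $\phi$ increases and grows exponentially. At $0$ it has a positive limit, and $y^c\phi'\to0$.
* $\psi$ decreases and decays exponentially. At $0$, $y^c\psi'$ has a negative limit. Near $0$, $\psi\asymp h$ if $c\ge1$, while $\psi$ is bounded if $c<1$.

With $M=\max(y,z)$, define $\Gamma_\eta(y,z)=\phi(\min(y,z))\psi(M)$ and
$$G_\eta F(y)=\int_0^\infty\Gamma_\eta(y,z)F(z)z^c\,dz,\qquad HF(y)=\int_0^\infty M^{-c-1}F(z)z^c\,dz.$$
The Wronskian identity gives $(\eta-B)G_\eta F=F$ for $F\in C_c(0,\infty)$, and $\eta G_\eta1=1$. By Hardy's inequalities, $H$ is bounded for $\|\cdot\|_{p,\theta}$ under (3).

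**Lemma 1.** *With $\kappa(t)=t+t^{\min(1,c+1)}$,*
$$\eta\,\Gamma_\eta(y,z)\le CM^{-c-1}\kappa(\sqrt\eta M)\,e^{-\sqrt\eta|y-z|/2}. \tag{5}$$
*Consequently,*
$$\int_0^\infty\Gamma_\eta(y,z)\,d\eta\le CM^{-c-1}\qquad\text{if }y/z\notin[1/2,2]. \tag{6}$$
*If (3) holds and $\|F\|_{p,\theta}<\infty$, then:*

(i) $\|\eta G_\eta F\|_{p,\theta}\le C\|F\|_{p,\theta}$, *uniformly in $\eta$;*

(ii) $\eta G_\eta F(y)\to0$ *as $\eta\to0$, for each $y$;*

(iii) *if $c\ge1$, then $G_\eta F=o(h)$ at $0$.*

*If (3) fails, $G_\eta$ is not bounded on $C_c^\infty(0,\infty)$ for $\|\cdot\|_{p,\theta}$.*

*Proof.* For (5), scaling and symmetry reduce to $\eta=1$ and $y\le z$. The Bessel asymptotics give
$$\phi(y)\le C(1+y)^{-c/2}e^y,\qquad z^{c+1}\psi(z)\le C\kappa(z)(1+z)^{c/2}e^{-z}.$$
Since $((1+z)/(1+y))^{c/2}\le Ce^{(z-y)/2}$, (5) follows.

If $y/z\notin[1/2,2]$, then $|y-z|\ge M/2$. This gives (6) and $\eta\Gamma_\eta\le CM^{-c-1}$. In the remaining region,
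$$\eta\Gamma_\eta z^c\le CM^{-c-1}z^c+C\sqrt\eta\,e^{-\sqrt\eta|y-z|/2}.$$
Hardy's and Young's inequalities now give (i).

For fixed $y$ and bounded $\eta$, (5) gives $\eta\Gamma_\eta\le C_yM^{-c-1}$, and $\eta\Gamma_\eta\to0$ as $\eta\to0$. Dominated convergence gives (ii).

For (iii), note that $\Gamma_\eta(y,z)/\psi(y)$ tends to $0$ as $y\to0$. For $y\le1$, it is bounded by $C$ when $z\le1$ and by $C\psi(z)$ when $z\ge1$. Since $\theta<c+1$ implies $Fz^c\in L^1(0,1)$, dominated convergence applies again.

Finally, if $0\le F\in C_c^\infty$ and $F\ne0$, then $G_\eta F(0+)>0$. So boundedness requires $\theta>0$. If $F$ is supported in $(0,1)$, then $G_\eta F=\psi\int\phi Fz^c\,dz$ on $(1,\infty)$. So boundedness also requires $z^{c+1-\theta}\in L^{p'}((0,1),dz/z)$, that is, $\theta<c+1$. ∎

**Lemma 2.** *In case (O), fix $r$ and $\lambda\in\mathbb C$. There is $\mu\in L^1(0,1)$ such that the following hold for $E_r$-valued solutions of $(\lambda-L)u=f$, with $W=(u,Ju)$.*

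(i) *If $y^cf\in L^1(0,1;E_r)$, then $W(0+)$ exists and $\|W(0+)\|\le C(\|W(1)\|+\|y^cf\|_{L^1})$.*

(ii) *If $0\le a<y\le1$, $f=0$ on $(a,y)$ and $Ju(a+)=0$, then*
$$\|Ju(y)\|_p\le C\Big(\int_0^y\mu\Big)\sup_{a<z<y}\|u(z)\|_p.$$

(iii) *For $f=0$, the value $W(0+)\in E_r^2$ can be prescribed arbitrarily.*

*Proof.* With $v=Ju$, the equation is equivalent to
$$
\begin{aligned}
u'&=y^{-c}(v-\ell\cdot\nabla_xu),\\
v'&=y^c(\lambda u-f)-y^{c+2\beta}\operatorname{Tr}(QD_x^2u)+y^{-c}(\ell-2y^{c+\beta}q)\cdot\nabla_x(v-\ell\cdot\nabla_xu).
\end{aligned}
$$
On $(0,1)$ we have $|\ell|\le C(1+y^{c+\beta})(1+|\log y|)$. Hence $y^{\pm c}$, $y^{c+2\beta}$ and $y^{-c}|\ell|^2$ are integrable there. By the Cauchy–Schwarz inequality, so are all the coefficients of the system. Thus $W'=\mathcal M(y)W-(0,y^cf)$ with $\mu=\|\mathcal M\|\in L^1(0,1)$. Gronwall's inequality gives (i) and (ii), and Picard iteration gives (iii). ∎

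**Lemma 3 (comparison).** *Let $0<a<T$, $w\in C^2([a,T];E_r)$, $0\le V\in C^2[a,T]$, $\eta=\operatorname{Re}\lambda\ge0$ and $\tau\ge0$. Assume:*

1. *$|(\lambda-L)w|\le(\eta+a_0\tau y^{2\beta}-B)V$, with strict inequality if $\eta=\tau=0$.*
2. *At $y=T$, $|w|\le V$. At $y=a$, either $|w|\le V$ or $|Jw|<-a^cV'(a)$.*
3. *Either $\tau=0$, or $\|(\Delta_x+2\tau)w(y)\|_\infty\le\tau\|w(y)\|_\infty$ for all $y$.*

*Then $|w|\le V$. If $w$ is real, $\lambda>0$ and $\tau=0$, the lemma remains true with the absolute values removed in assumption 1 and in the conclusion.*

*Proof.* Otherwise $|w|-V$ attains a positive maximum at some $(x_0,y_0)$ with $y_0<T$. Multiply $w$ by a unimodular constant so that $w(x_0,y_0)>0$. Then $\operatorname{Re}w-V$ is also maximal there.

If $y_0=a$, then $\operatorname{Re}Jw\le a^cV'(a)$ at that point, contradicting assumption 2. So the maximum is interior.

The operator $L_0=L-a_0y^{2\beta}\Delta_x$ has a nonnegative leading matrix, so $L_0\operatorname{Re}w\le BV$ at $(x_0,y_0)$. There we also have $\Delta_x\operatorname{Re}w\le-\tau w$, by assumption 3 if $\tau>0$ and by maximality if $\tau=0$. Hence
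$$\operatorname{Re}(\lambda-L)w\ge(\eta+a_0\tau y_0^{2\beta})w-BV.$$
Since $w>V$ at this point, assumption 1 is contradicted. For the one-sided version, apply the same argument to $w-V$. ∎

## 4. The resolvent

Throughout, $F(y)=\|f(y)\|_p$. Let $\mathcal T=\mathcal Z\otimes C_c^\infty(0,\infty)$. This space is dense in every $X_{p,\theta}$ and in finite intersections of such spaces.

**Proposition 4.** *Assume (3) and $\eta=\operatorname{Re}\lambda>0$. Then $\lambda-L:\mathcal D_{p,\theta}\to X_{p,\theta}$ is bijective, and its inverse satisfies*
$$\|R(\lambda)f(y)\|_p\le G_\eta F(y). \tag{7}$$
*The inverses are consistent in $(p,\theta)$, and positive for $\lambda>0$. On $X_{2,(c+1)/2}=L^2(y^c\,dx\,dy)$,*
$$\sup_{\operatorname{Re}\lambda>0}\|\lambda R(\lambda)\|<\infty. \tag{8}$$

*Proof.* **Step 1: an a priori bound, valid for every real $\theta$.** Let $u\in\mathcal D_{p,\theta}$ and suppose that $f=(\lambda-L)u\in C_c((0,\infty);L^p)$. For $g\in\mathcal Z$ with $\|g\|_{p'}\le1$, and $\varepsilon>0$, put
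$$w=g*_xu,\qquad V=G_\eta F+\varepsilon(\phi+\psi).$$
By the equation, $w$ is $C^2$ with values in some $E_r$. Moreover $|(\lambda-L)w|\le F=(\eta-B)V$.

There are arbitrarily large $T$ with $\|u(T)\|_p\le T^{-\theta}\le\varepsilon\phi(T)$. In case (D), $|w|\le\varepsilon\psi$ for small $y$. In case (O), Lemma 2(i) shows that $Jw(y)$ converges in $E_r$ as $y\to0$, and the boundary condition forces the limit to be zero. On the other hand, $y^cV'$ has a negative limit, because $G_\eta F$ is a multiple of $\phi$ near $0$.

Lemma 3 with $\tau=0$ therefore gives $|w|\le V$ everywhere. Letting $\varepsilon\to0$ and taking the supremum over $g$, we get
$$\|u(y)\|_p\le G_\eta F(y).$$
In particular, $\lambda-L$ is injective.

If $\lambda>0$ and $f\le0$, then $u$ is real by injectivity. The one-sided comparison gives $g*u\le0$ for all $0\le g\in\mathcal Z$. Such functions include an approximate identity, so $u\le0$.

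**Step 2: existence for $f\in\mathcal T$.** On the strip $1/n\le y\le n$, solve $(\lambda-L)u_n=f$ with $u_n(n)=0$. At $y=1/n$ impose $u_n=0$ in case (D) and $Ju_n=0$ in case (O).

For real $e\in\mathbb R^N$, the integral $\int(e\cdot\nabla_xu)\bar u\,dx$ is purely imaginary. So neither $d$ nor the boundary term contributes to the real part of the energy identity, and
$$\eta\int|u_n|^2y^c+a_0\int|\nabla_\beta u_n|^2y^c\le\operatorname{Re}\int f\bar u_n\,y^c. \tag{9}$$
The mixed term is integrated by parts in $x$ only, so no derivative of $q$ occurs.

After Fourier transformation in $x$, we have a two-point boundary value problem for each $\xi$. The same computation proves uniqueness for it, even when $\lambda=0$, and hence existence. The solution is smooth and compactly supported in $\xi$. Thus $u_n$ exists, is Schwartz in $x$, and lies in $C^2([1/n,n];E_r)$ for every $p$, with $r$ independent of $n$.

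As in Step 1, Lemma 3 gives $\|u_n(y)\|_p\le G_\eta F+\varepsilon\psi$ for $n\ge n(\varepsilon)$. By (4), a subsequence converges in distributions, and then weakly in $W^{2,p}(\mathbb R^N\times I)$ for all $p$ and all $I\Subset(0,\infty)$. The limit $u$ solves $(\lambda-L)u=f$ and satisfies $\|u(y)\|_p\le G_\eta F(y)$.

In particular, $\|u(y)\|_p$ is bounded near $0$, which gives the condition in (D). In case (O), Lemma 2(ii) gives $\|Ju_n(y)\|_p\le C\int_0^y\mu$ for small $y$, uniformly for large $n$. This bound passes to the limit. So $u\in\mathcal D_{p,\theta}$ for all $(p,\theta)$ satisfying (3).

**Step 3: general $f$.** Approximate $f$ in $X_{p,\theta}$ by elements of $\mathcal T$. By Lemma 1(i), the solutions converge in the graph norm to a solution $u$ satisfying (7).

In case (D), Lemma 1(iii) gives the boundary condition. In case (O), apply Lemma 2(i) to $g*u$, which is allowed because $\theta<c+1$. Together with (4), it shows that $J(g*u)(0+)$ exists and is continuous in the graph norm. Hence it vanishes. Consistency and positivity follow by density.

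**Step 4: proof of (8).** Let $u=u_n$ be as in Step 2, and let $\|\cdot\|$ be the norm of $L^2(y^c)$ on the strip. By (9),
$$\|\nabla_\beta u\|^2\le C\|f\|\|u\|.$$
Put $\delta=|\lambda|^{-1/2}$ and take $n$ so large that $[\delta/2,2\delta]\subset(1/n,n)$. Let $\chi$ be $0$ for $y\le\delta/2$, $1$ for $y\ge\delta$, and linear in between. Test the equation with $\chi\bar uy^c$. Since $|\chi'|+\chi/y\le C/\delta$,
$$|\lambda|\int_{y>\delta}|u|^2y^c\le\|f\|\|u\|+C\|\nabla_\beta u\|^2+C\delta^{-1}\|\nabla_\beta u\|\|u\|.$$

For $v=(1-\chi(y/2))u$, integration by parts gives
$$(c+1)\int|v|^2y^c\le2\int|v||D_yv|\,y^{c+1},$$
because the boundary term at $1/n$ has the favourable sign. Consequently
$$\int_{y<\delta}|u|^2y^c\le C\delta^2\|\nabla_\beta u\|^2+C\int_{y>\delta}|u|^2y^c.$$
Combining these estimates yields
$$|\lambda|\|u\|^2\le C\|f\|\|u\|+C\big(|\lambda|\|u\|^2\big)^{1/2}\big(\|f\|\|u\|\big)^{1/2}.$$
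Thus $|\lambda|\|u_n\|\le C\|f\|$, with $C$ independent of $n$ and $\lambda$. Weak lower semicontinuity and density give (8). ∎

## 5. Proof of Theorem 1

We use four standard results about an injective sectorial operator $S$ on an $L^p$-space, $1<p<\infty$.

* **(F1)** If $-S$ generates a positive contraction semigroup, then $S$ has a bounded $H^\infty$-calculus of angle at most $\pi/2$ [HNVW, §10.7].
* **(F2)** If $p=2$ and $S$ has a bounded $H^\infty$-calculus, its angle equals the angle of sectoriality [Mc].
* **(F3)** If $S$ has a bounded $H^\infty$-calculus, its angle is the infimum of those $\omega$ for which $\|S^{it}\|\le Ce^{\omega|t|}$ for all real $t$ ([CDMY, Theorem 5.4], together with [PS]).
* **(F4)** If this angle is less than $\pi/2$, then $-S$ generates a bounded analytic semigroup with maximal regularity on $(0,\infty)$ (the Dore–Venni theorem, in the form of [PS]).

### Part (a)

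Assume (3). The domain contains $C_c^\infty(\mathbb R^{N+1}_+)$, so it is dense. By (7) and Lemma 1(i), $\|R(\lambda)\|\le C/\operatorname{Re}\lambda$. Hence $-L$ is sectorial of angle at most $\pi/2$. If $Lu=0$, then $u=\eta R(\eta)u$ for all $\eta>0$, so $u=0$ by (7) and Lemma 1(ii).

*One weight.* Let $\theta_0=(c+1)/p$. The kernel $\Gamma_\eta$ is symmetric and $\eta G_\eta1=1$, so $\eta G_\eta$ is a contraction on $L^p(y^c\,dy)$. By Proposition 4 and the Hille–Yosida theorem, $L$ generates a positive contraction semigroup on $X_{p,\theta_0}$. Thus (F1) applies on that space.

*All weights.* Let $\pi/2<\omega'<\omega<\pi$. Let $\Phi$ be holomorphic on $\Sigma_\omega=\{|\arg\zeta|<\omega\}$, with $|\Phi|\le1$ and power decay at $0$ and $\infty$. Put
$$U=\Phi(-L)=-\frac1{2\pi i}\int_{\partial\Sigma_{\omega'}}\Phi(\zeta)R(-\zeta)\,d\zeta.$$
Let $\chi_j$ be the indicator of $2^j\le y<2^{j+1}$, and let $\chi_j^*=\chi_{j-1}+\chi_j+\chi_{j+1}$. On the support of $\chi^*_j$, the weight $y^{\theta-\theta_0}$ is comparable to a constant. The bound on $X_{p,\theta_0}$ therefore gives
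$$\sum_j\|\chi_jU\chi_j^*f\|_{p,\theta}^p\le C\sum_j\|\chi_j^*f\|_{p,\theta}^p\le C\|f\|_{p,\theta}^p.$$
On the contour, $\operatorname{Re}(-\zeta)=|\zeta||\cos\omega'|$. So (7) and (6) give, for $2^j\le y<2^{j+1}$,
$$\|U(1-\chi_j^*)f(y)\|_p\le C\int_0^\infty G_\eta\big((1-\chi_j^*)F\big)(y)\,d\eta\le C\,HF(y).$$
Since $H$ is bounded, $\|U\|\le C$ on $X_{p,\theta}$, independently of $\Phi$. Thus $-L$ has a bounded $H^\infty$-calculus of angle at most $\pi/2$ whenever
$$(1/p,\theta)\in(0,1)\times(0,c+1).$$

*The angle.* At the centre of this rectangle, (8) and a Neumann series show that the angle of sectoriality is some $\omega_2<\pi/2$. By (F2), this is also the angle of the calculus.

Any other point of the rectangle is a convex combination of the centre, with coefficient $\vartheta\in(0,1)$, and another point of the rectangle. The imaginary powers are consistent, since they are strong limits of operators $\Phi_n(-L)$ as above. Stein–Weiss interpolation with change of measure gives, for every $\varepsilon>0$,
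$$\|(-L)^{it}\|_{X_{p,\theta}\to X_{p,\theta}}\le C_\varepsilon\exp\Big(\big(\vartheta\omega_2+(1-\vartheta)\tfrac\pi2+\varepsilon\big)|t|\Big).$$
Now (F3) and (F4) prove (a). The semigroup is positive because the resolvent is.

### Part (b)

We use a dilation argument of de Leeuw type. Let $\theta$ be arbitrary, and suppose that $\lambda>0$ is in the resolvent set. Fix $g\in\mathcal Z$ with $\|g\|_p=1$, and $F\in C_c^\infty(0,\infty)$. For $0<\varepsilon\le1$, put
$$u_\varepsilon=(\lambda-L)^{-1}\big(g(\varepsilon x)F(y)\big),\qquad v_\varepsilon(x,y)=u_\varepsilon(x/\varepsilon,y).$$
Convolution with elements of $\mathcal Z$ preserves the domain and commutes with $L$. By uniqueness, all $u_\varepsilon$ therefore take values in one space $E_r$.

Boundedness of the resolvent and Step 1 of Proposition 4 give
$$\|v_\varepsilon\|_{p,\theta}\le C\|F\|_{p,\theta},\qquad \|v_\varepsilon(y)\|_p\le G_\lambda|F|(y).$$
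By (4) applied to $u_\varepsilon$, the family $v_\varepsilon$ is bounded in $W^{2,p}(I;L^p)$ for each $I\Subset(0,\infty)$. Let $v$ be a weak limit along a sequence $\varepsilon\to0$.

In the equation for $v_\varepsilon$, every $x$-derivative carries a factor $\varepsilon$. Hence $(\lambda-B)v=gF$, and
$$v=g\,G_\lambda F+g_1\phi+g_2\psi,\qquad g_1,g_2\in L^p(\mathbb R^N).$$
Since $\|v(y)\|_p$ is bounded, $g_1=0$. In case (D), the same reason gives $g_2=0$. In case (O), Lemma 2(ii) applied to $u_\varepsilon$ gives, for small $y$,
$$\|y^cD_yv_\varepsilon(y)+\varepsilon\ell\cdot\nabla_xv_\varepsilon(y)\|_p\le C\int_0^y\mu.$$
Thus $y^cD_yv\to0$ as $y\to0$, and again $g_2=0$.

By lower semicontinuity, $\|G_\lambda F\|_{p,\theta}\le C\|F\|_{p,\theta}$. Lemma 1 now forces (3). ∎

## 6. Proof of Theorem 2

Now the coefficients are constant and (3) holds. Put $\sigma=\beta+1$. The operator $L$ is homogeneous of degree $2$ under $(x,y)\mapsto(t^\sigma x,ty)$. With $I_t=(t,2t)$ and $I_t'=(t/2,4t)$, estimate (4) therefore gives, uniformly in $t>0$,
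$$
\begin{aligned}
&\big\||y^{2\beta}D_x^2u|+|y^\beta\nabla_xD_yu|+|D_{yy}u|+y^{-1}|\nabla_\beta u|\big\|_{L^p(\mathbb R^N\times I_t)}\\
&\qquad\le C\big\||Lu|+y^{-2}|u|\big\|_{L^p(\mathbb R^N\times I_t')}.
\end{aligned}\tag{10}
$$

### Part (a)

Suppose $\theta>2$. Then $c>1$, so we are in case (D) and $I_\nu K_\nu$ is bounded. Hence $\Gamma_\eta\le\phi(M)\psi(M)\le CM^{1-c}$. Since $0<\theta-2<c-1$, Hardy's inequalities and (7) give
$$\|y^{-2}u\|_{p,\theta}\le C\|(\eta-L)u\|_{p,\theta}.$$
Let $\eta\to0$, and sum (10) over dyadic $t$ with the appropriate weights. This proves the estimates and the inclusion $\mathcal D_{p,\theta}\subset W_{\mathcal R}$.

If $u\in W_{\mathcal R}$, Sobolev embedding in the variable $\log y$ gives $\|u(y)\|_p\le Cy^{2-\theta}$. This is $o(y^{1-c})$ at $0$, so $u\in\mathcal D_{p,\theta}$.

Conversely, if $\mathcal D_{p,\theta}\subset W_{\mathcal R}$, then $y^{-2}R(1)$ is bounded by the closed graph theorem. The proof of Theorem 1(b) shows that $y^{-2}G_1$ is bounded too. Since $G_1F(0+)>0$ for nonzero $0\le F\in C_c^\infty$, we get $\theta>2$.

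### Part (b)

The estimate in question is
$$\|y^{2\beta}D_x^2u\|_{p,\theta}\le C\|Lu\|_{p,\theta}. \tag{11}$$
Part (a) proves it whenever $\theta>2$.

**Sufficiency for $\beta>-1$ and $\theta>-2\beta$.** Put $Y=y^\sigma/\sigma$ and $\tilde c=(c+\beta)/\sigma$. Then $\tilde c>-1$ and
$$B=y^{2\beta}\Big(D_{YY}+\frac{\tilde c}YD_Y\Big),\qquad y^cD_y=\sigma^{\tilde c}Y^{\tilde c}D_Y,\qquad \tilde c-1=\frac{c-1}\sigma. \tag{12}$$
Tildes will denote the objects of Section 3 for the parameter $\tilde c$ and the variable $Y$. Let $f\in\mathcal T$, $\eta>0$ and $u=R(\eta)f$, and put $\tilde F=y^{-2\beta}F$.

Let $P_j=\varphi(2^{-j}D_x)$, $j\in\mathbb Z$, be a smooth homogeneous Littlewood–Paley decomposition. Split $\varphi$ into finitely many smooth pieces supported in balls $B(\xi_0,\epsilon|\xi_0|)$, where $2\epsilon+N\epsilon^2\le1/2$. Let $P$ be one of the resulting pieces of $P_j$, and put $\xi_j=2^j\xi_0$.

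For $g$ as in Step 1 of Proposition 4, set $w=g*Pu$. Bernstein's inequality, applied to $e^{-i\xi_j\cdot x}w$, gives
$$\|(\Delta_x+|\xi_j|^2)w(y)\|_\infty\le\tfrac12|\xi_j|^2\|w(y)\|_\infty.$$
Also $|(\eta-L)w|\le C_0F$, with $C_0$ independent of $j$. Apply Lemma 3 with $\tau=|\xi_j|^2/2$ and
$$V=C_0\tilde G_{a_0\tau}\tilde F+\varepsilon(\tilde\phi+\tilde\psi),$$
where $\tilde\phi,\tilde\psi$ have spectral parameter $a_0\tau$. By (12), $(a_0\tau y^{2\beta}-B)V=C_0F$, and the endpoint conditions hold exactly as in Step 1. We obtain $\|Pu(y)\|_p\le C_0\tilde G_{a_0\tau}\tilde F(Y)$.

By (5), with $M=\max(Y,Z)$ and some $\epsilon_1>0$,
$$4^j\|P_ju(y)\|_p\le C\int_0^\infty M^{-\tilde c-1}\kappa(2^jM)e^{-\epsilon_12^j|Y-Z|}\tilde F(Z)Z^{\tilde c}\,dZ,$$
where $\kappa$ is now formed with $\tilde c$. Furthermore,
$$\sum_j\min\big(1,(2^jY)^{-2}\big)\,\kappa(2^jM)\,e^{-\epsilon_12^j|Y-Z|}\le C.$$
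To see this, use $M\le2Y$ when $Z\le2Y$, and $|Y-Z|\ge M/2$ otherwise. It follows that
$$\Lambda(y):=\sum_j\min(4^jy^{2\beta},y^{-2})\,\|P_ju(y)\|_p\le Cy^{2\beta}\tilde H\tilde F(Y).$$
Our assumptions give $0<(\theta+2\beta)/\sigma<\tilde c+1$. The boundedness of $\tilde H$ therefore yields $\|\Lambda\|_{p,\theta}\le C\|f\|_{p,\theta}$.

For each dyadic $t$, write $u=u^{\rm lo}+u^{\rm hi}$ with $u^{\rm hi}=\sum_{2^jt^\sigma>1}P_ju$. For $y\in I_t'$,
$$y^{2\beta}\|D_x^2u^{\rm lo}(y)\|_p+y^{-2}\|u^{\rm hi}(y)\|_p\le C\Lambda(y),\qquad \|Lu^{\rm hi}(y)\|_p\le C\|Lu(y)\|_p.$$
Apply (10) to $u^{\rm hi}$ and sum over $t$. Since $\|Lu\|_{p,\theta}\le C\|f\|_{p,\theta}$, we get
$$\|y^{2\beta}D_x^2u\|_{p,\theta}\le C\|(\eta-L)u\|_{p,\theta},$$
with $C$ independent of $\eta$. By density this holds on $\mathcal D_{p,\theta}$. Letting $\eta\to0$ gives (11).

**Necessity for $\beta>-1$.** Fix $0\ne g\in\mathcal Z$. There is an $E_r$-valued solution of $Lu=0$ that satisfies the boundary condition and $u(0+)=g$. In case (O), this is Lemma 2(iii). In case (D), take $u=\sum_{n\ge0}y^{n\sigma}g_n$, where $g_{-1}=0$, $g_0=g$ and
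$$n\sigma(n\sigma+c-1)g_n=-\big(2(n-1)\sigma q+d\big)\cdot\nabla g_{n-1}-\operatorname{Tr}(QD^2g_{n-2}).$$
The series converges because $\|g_n\|_p\le\frac Cn(\|g_{n-1}\|_p+\|g_{n-2}\|_p)$.

Multiplying $u$ by a cutoff equal to $1$ near $y=0$ gives an element of $\mathcal D_{p,\theta}$. Since $D_x^2u(0+)=D^2g\ne0$, this element satisfies $y^{2\beta}D_x^2u\in X_{p,\theta}$ only if $\theta+2\beta>0$.

For the rest of the proof $\beta\le-1$, so we are in case (D). Put $\rho=\log y$.

**Sufficiency for $\beta=-1$ and $\theta=2$.** In the variables $z=(x,\rho)$,
$$y^2L=\mathcal P:=\operatorname{Tr}(AD_z^2)+e\cdot\nabla_z,\qquad e=(d,c-1).$$
Estimate (11) becomes $\|D_x^2u\|\le C\|\mathcal Pu\|$ in unweighted $L^p(\mathbb R^{N+1})$.

Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For $w\in W^{2,p}(\mathbb R^{N+1})$, apply the classical $L^p$ estimate for $\partial_t-\operatorname{Tr}(AD^2)$ to $\chi(t/T)w(z-te)$. Letting $T\to\infty$ gives $\|D^2w\|\le C\|\mathcal Pw\|$.

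Now let $u=R(1)f$ with $f\in\mathcal T$. Then $\sup_y\|u(y)\|_p<\infty$ and $\mathcal Pu\in L^p$. By (10), the $W^{2,p}$ norms of $u$ on unit strips in $\rho$ are uniformly bounded. Hence
$$\|[\mathcal P,\chi(\rho/n)]u\|_{L^p}\le Cn^{1/p-1}\to0.$$
Taking $w=\chi(\rho/n)u$ proves (11) on the core $R(1)\mathcal T$, and therefore on $\mathcal D_{p,\theta}$.

**Necessity for $\beta\le-1$.** Suppose $y^{2\beta}D_x^2u\in X_{p,\theta}$ for all $u\in\mathcal D_{p,\theta}$. The closed graph theorem gives (11) with an additional term $C\|u\|_{p,\theta}$ on the right. The domain is invariant under the dilations, so scaling removes that term. It therefore suffices to disprove (11).

*The case $\beta=-1$, $\theta<2$.* Put $\vartheta=2-\theta>0$. The function $u=y^{\vartheta+i\zeta}e^{i\xi\cdot x}$ solves $Lu=0$ if
$$(2\vartheta+c-1)\zeta+(2\vartheta q+d)\cdot\xi=0,\qquad A(\xi,\zeta)\cdot(\xi,\zeta)=\vartheta(\vartheta+c-1).$$
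Choose a real solution of the first equation with $\xi\ne0$, and rescale it to satisfy the second. Multiply $u$ by $\chi(x/n,\rho/n)$, where $0\ne\chi\in C_c^\infty(\mathbb R^{N+1})$. The left side of (11) is then comparable to $n^{(N+1)/p}$, while the right side is $O(n^{(N+1)/p-1})$. So (11) fails.

*The case $\beta<-1$, $\theta\le2$.* Fix $0\ne g\in\mathcal Z$. As in Step 2 of Proposition 4, solve $Lu_n=0$ on $[1/n,1]$ with $u_n(1/n)=0$ and $u_n(1)=g$. Lemma 3, applied after convolution as in Step 1, with $\lambda=\tau=0$ and $V=\|g\|_p(2-y^2)$, gives $\|u_n(y)\|_p\le2\|g\|_p$.

On an interval $I$ we have
$$\sup_I\|u_n'\|_p\le2|I|^{-1}\sup_I\|u_n\|_p+|I|\sup_I\|u_n''\|_p.$$
Taking $I$ short and ending at $1$, and using the differential equation in $E_r$, we see that $u_n'(1)$ is bounded. Extend $u_n$ to $y>1$ by the differential equation and take a weak limit. This gives an $E_r$-valued solution of $Lu=0$ on $(0,\infty)$ that is bounded on $(0,1]$ and satisfies $u(1)=g$.

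For $\rho\ge0$, the equation gives
$$\|u_{\rho\rho}+(c-1)u_\rho\|_p\le Ce^{\sigma\rho}(\|u\|_p+\|u_\rho\|_p),\qquad \sigma<0.$$
By variation of constants and Gronwall's inequality, $\|u\|_p+\|u_\rho\|_p$ is $O(1)$ if $c>1$, and $O(1+\rho)$ if $c=1$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $w_n=\chi(\rho/n)u\in\mathcal D_{p,\theta}$, and
$$\|Lw_n\|_{p,\theta}\le Ce^{-(2-\theta)n}\,n^{1/p-1}\sup_{n\le\rho\le2n}(\|u\|_p+\|u_\rho\|_p)\to0.$$
When $\theta=2$, this uses $c>1$, which follows from (3). However, $w_n=u$ near $y=1$ and $D_x^2u(1)\ne0$, so the left side of (11) stays bounded away from zero. Thus (11) fails. ∎
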